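\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bM{\mathbb{M}}
\newcommand\cL{\mathcal{L}}
\newcommand\cH{\mathcal{H}}

\begin{document}

\title[A short proof of weighted mixed-norm estimates]{A short proof of weighted mixed-norm estimates for space-time nonlocal parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong and Ryu on weighted mixed-norm estimates and unique solvability for
\[
\partial_t^\alpha u=Lu-\lambda u+f \quad\text{in } (0,T)\times\bR^d,
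\]
where $\partial_t^\alpha$ is the Caputo derivative and $L$ is a nonlocal operator of order $\sigma\in(0,2)$ with a kernel that is only measurable in time. Each Littlewood--Paley block of $u$ is the sum of a Neumann series. An elementary lemma of Wiener type bounds this series pointwise by a maximal function of the same block of $f$. The theorem then follows, for both orders of integration at once, from classical weighted inequalities. The constants do not depend on $\alpha$. They stay bounded as $\sigma\to2$ after a necessary correction to the normalization of the nondegeneracy condition.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq}
\partial_t^\alpha u=Lu-\lambda u+f\quad\text{in }\bR^d_T:=(0,T)\times\bR^d
\end{equation}
with zero initial data. The time derivative is the Caputo derivative of order $\alpha\in(0,1)$, and $T\in(0,\infty]$, $\lambda\ge0$. The spatial operator has order $\sigma\in(0,2)$ and acts at time $t$ by
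\begin{equation}\label{op}
L(t)\varphi(x):=\int_{\bR^d}\big(\varphi(x+y)-\varphi(x)-y^{(\sigma)}\cdot\nabla\varphi(x)\big)K(t,y)\,dy,
\end{equation}
where $y^{(\sigma)}$ equals $0$ if $\sigma<1$, $y1_{|y|\le1}$ if $\sigma=1$, and $y$ if $\sigma>1$. Such equations describe diffusion with memory and jumps. No regularity of $K$ beyond measurability is assumed.

For time-fractional equations with second-order spatial operators, Sobolev estimates can be found in \cite{KKL17,DK19,DK21}. For equations with the usual time derivative and a nonlocal spatial operator, see \cite{MP14,DJK23,DL23}.

When both operators are nonlocal, Kim, Park, and Ryu \cite{KPR21} treated a class of time-independent operators through the fundamental solution. Dong and Liu \cite{DL23} proved unweighted $L_p$ estimates for time-measurable kernels comparable to $|y|^{-d-\sigma}$. Dong and Ryu \cite{DR26} then obtained solvability and the estimate
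\[
\|\partial_t^\alpha u\|_X+\|(-\Delta)^{\sigma/2}u\|_X+\lambda\|u\|_X\le N\|f\|_X,
\]
where $X$ is a mixed-norm space with Muckenhoupt weights in $t$ and $x$, and the integrations are taken in either order. Their proof, which is the only one we know of, starts from the theorem of \cite{DL23} and extends it in time and in space separately. Each extension uses a level set argument, an iteration of Sobolev embeddings, duality, and a mean oscillation estimate.

We derive their theorem from a single pointwise inequality. If $\Delta_j$ are the Littlewood--Paley operators in $x$, and $\bM_t$, $\bM_x$ are the maximal operators in $t$ and $x$, then solutions of \eqref{eq} satisfy
\begin{equation}\label{key}
(\lambda+2^{j\sigma})|\Delta_ju|\le N\,\bM_t\bM_x\Delta_jf\quad\text{a.e.},\qquad j\in\bZ.
\end{equation}
The exponents, the weights, and the order of integration play no role in \eqref{key}.

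To prove \eqref{key}, we add $\mu\Delta_ju$ to both sides of the equation for $\Delta_ju$, where $\mu$ is a large multiple of $2^{j\sigma}$, and iterate. The $m$th term of the resulting series contains a product of $m$ operators $1+\mu^{-1}L(t_i)$. At frequencies of size $2^j$ their symbols have modulus at most $\rho<1$, and this forces the kernel of the product to decay geometrically in $m$, whatever the times $t_i$ are. What remains is a geometric series of positive operators in time, which can be summed exactly. The same series gives existence. We use no earlier result on \eqref{eq} or on $L$. The outside ingredients are the classical formula \eqref{ML} and the three weighted theorems quoted in Appendix~\ref{app}.

Estimating dyadic blocks is a standard method when $\alpha=1$; see \cite{CKL23} for time-measurable symbols that are smooth in the frequency, and \cite{SY26} for the heat equation with the time norm taken first. For $\alpha<1$, the closest work is that of Choi and Ryu \cite{CR26} on $L=a_{ij}(t)D_{ij}$. They prove a fractional differential inequality for a suitable equivalent $L_\infty$ norm of each block, and deduce H\"older--Zygmund estimates by means of the Mittag-Leffler kernel and $\bM_t$. Our proof shares with theirs the reduction to blocks and these two tools in time. The difference is that \eqref{key} is pointwise in $x$, so it can be inserted into a square function. The shift by $\mu$ is the uniformization device for Markov chains \cite{Je53}. Lemma~\ref{wiener} is a variant, for products of different factors, of the estimates behind Wiener's lemma with polynomial decay \cite{Ja90,Su05}. Its proof adapts Newman's truncation argument \cite{Ne75}.

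Section~\ref{main} states the theorem and explains the one point at which the statement in \cite{DR26} has to be corrected. Section~\ref{space} contains the kernel estimates, Section~\ref{time} solves the equation for one block, and Section~\ref{proof} sums the blocks. Standard facts about the function spaces are collected in Appendix~\ref{app}.

Throughout, $*$ denotes convolution in $x$, $\hat a(\xi):=\int e^{-ix\cdot\xi}a(x)\,dx$, and $B_R:=\{|x|<R\}$. For $j\in\bZ$ and $s>0$ we put
\[
a^{[j]}(x):=2^{jd}a(2^jx),\qquad \varpi_s(x):=(1+|x|)^{-d-s}.
\]
The operators $\bM_t$ and $\bM_x$ are the uncentered Hardy--Littlewood maximal operators, and functions on $\bR^d_T$ are extended by zero. The constant $N$ may change from line to line.

\section{Main results}\label{main}

All kernels are jointly measurable, and the following conditions are understood to hold for every $t$.

\begin{assumption}\label{upper}
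We have $0\le K(t,y)\le(2-\sigma)\Lambda|y|^{-d-\sigma}$. When $\sigma=1$, we also have $\int_{r_1\le|y|\le r_2}yK(t,y)\,dy=0$ for all $0<r_1<r_2<\infty$.
\end{assumption}

\begin{assumption}\label{lower}
For some $\nu>0$ and all $\xi\in\bR^d$,
\[
\int_{|\xi\cdot y|\le1}|\xi\cdot y|^2K(t,y)\,dy\ge\nu|\xi|^\sigma.
\]
\end{assumption}

The operator $-(-\Delta)^{\sigma/2}$ has the form \eqref{op} and satisfies Assumption~\ref{upper} with $\Lambda=\Lambda(d)$. As in \cite{DR26}, constants depend on $\sigma$ only through
\[
\tilde\sigma:=\begin{cases}
(\sigma_0,\sigma_1)&\text{if }0<\sigma_0\le\sigma\le\sigma_1<1,\\
1&\text{if }\sigma=1,\\
\sigma_0&\text{if }1<\sigma_0\le\sigma<2.
\end{cases}
\]
We set $\sigma_0:=1$ when $\sigma=1$.

For $r\in(1,\infty)$, the class $A_r(\bR^n)$ consists of the weights $w$ for which
\[
[w]_{A_r}:=\sup_{B}\Big(\frac1{|B|}\int_Bw\Big)\Big(\frac1{|B|}\int_Bw^{1/(1-r)}\Big)^{r-1}<\infty,
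\]
where $B$ runs over all balls. Let $p,q\in(1,\infty)$. The notation $[\omega]_{p,q}\le K_0$ means that $\omega=\omega_1(t)\omega_2(x)$ with $[\omega_1]_{A_p}\le K_0$ and $[\omega_2]_{A_q}\le K_0$. From now on, $X$ is either one of the spaces
\begin{align*}
\mathbb L_{p,q,\omega}(T)&:=L_p\big((0,T),\omega_1dt;L_q(\bR^d,\omega_2dx)\big),\\
\mathbf L_{q,p,\omega}(T)&:=L_q\big(\bR^d,\omega_2dx;L_p((0,T),\omega_1dt)\big).
\end{align*}
For sequences we write $\|(g_j)\|_{X(\ell_2)}:=\|(\sum_j|g_j|^2)^{1/2}\|_X$. The fractional integral of order $\beta>0$ is
\[
I^\beta g(t):=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}g(s)\,ds.
\]

\begin{definition}
Let $u,g\in X$. We say that $\partial_t^\alpha u$ exists and equals $g$ if
\begin{equation}\label{weakt}
\int_{\bR^d_T}g\zeta=-\int_{\bR^d_T}I^{1-\alpha}u\,\partial_t\zeta\qquad\text{for all }\zeta\in C_c^\infty([0,T)\times\bR^d).
\end{equation}
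Since $\zeta$ need not vanish at $t=0$, this includes the zero initial condition. We say that $Lu$ exists and equals $g$ if
\begin{equation}\label{weakx}
\int_{\bR^d_T}g\zeta=\int_{\bR^d_T}u\,L^*\zeta\qquad\text{for all }\zeta\in C_c^\infty(\bR^d_T),
\end{equation}
where $L^*$ has the kernel $K(t,-y)$. The space $\cH$ consists of all $u\in X$ for which $\partial_t^\alpha u$ and $(-\Delta)^{\sigma/2}u$ exist.
\end{definition}

Depending on the choice of $X$, $\cH$ is the space $\mathbb H^{\alpha,\sigma}_{p,q,\omega,0}(T)$ or $\mathbf H^{\alpha,\sigma}_{q,p,\omega,0}(T)$ of \cite{DR26}. The two cases of the next theorem correspond to Theorems 2.7 and 2.8 there.

\begin{theorem}\label{thm}
Fix $\alpha\in(0,1)$, $\sigma\in(0,2)$, $T\in(0,\infty]$, $\lambda\ge0$, $p,q\in(1,\infty)$, and a weight with $[\omega]_{p,q}\le K_0$. Let $L$ and $\cL$ be operators of the form \eqref{op} that satisfy Assumption~\ref{upper}, and let $L$ also satisfy Assumption~\ref{lower}.

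(i) If $u\in\cH$ and $f\in X$ satisfy \eqref{eq}, then $\cL u$ exists and
\begin{equation}\label{est}
\|\partial_t^\alpha u\|_X+\|\cL u\|_X+\lambda\|u\|_X\le N\|f\|_X,
\end{equation}
where $N=N(d,p,q,K_0,\Lambda,\nu,\tilde\sigma)$.

(ii) If $T<\infty$ or $\lambda>0$, then \eqref{eq} has exactly one solution $u\in\cH$ for each $f\in X$.
\end{theorem}

The constant is bounded as $\sigma\to2$. It is also independent of $\alpha$, whereas the constant in \cite{DR26} depends on a lower bound for $\alpha$.

\begin{remark}
In \cite{DR26}, Assumption~\ref{lower} is written with $(2-\sigma)\nu'$ in place of $\nu$. For each $\sigma$ this defines the same class of kernels, and the difference matters only as $\sigma\to2$. In that limit the constant is stated there to be bounded for fixed $\nu'$. This cannot hold, as the following example shows.

In polar coordinates,
\begin{equation}\label{polar}
\int_{|\xi\cdot y|\le1}|\xi\cdot y|^2\frac{2-\sigma}{|y|^{d+\sigma}}\,dy=\int_{\partial B_1}|\xi\cdot e|^\sigma\,de\ge|B_1||\xi|^\sigma.
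\end{equation}
Let $\sigma>1$, let $\cL$ have the kernel $(2-\sigma)|y|^{-d-\sigma}$, and let $L:=(2-\sigma)\cL$. Then $\Lambda=1$ and $\nu'=|B_1|$ are admissible. Take $T=1$, $\lambda=0$, $\omega=1$, and $u=t\varphi(Rx)$ with $0\ne\varphi\in C_c^\infty(\bR^d)$. As $R\to\infty$ we have $\|\partial_t^\alpha u\|_X/\|\cL u\|_X\to0$, so \eqref{est} forces $N\ge(2-\sigma)^{-1}$.

Thus the factor $2-\sigma$ has to be dropped, as it is in Assumption~\ref{lower}. By \eqref{polar}, the usual lower bound $K\ge(2-\sigma)c|y|^{-d-\sigma}$ implies that assumption with $\nu=c|B_1|$, uniformly in $\sigma$.
\end{remark}

\section{Estimates in the spatial variables}\label{space}

We use two elementary properties of $\varpi_s$:
\begin{gather}
\varpi_s*\varpi_s\le C_s\varpi_s,\qquad C_s:=2^{d+s+1}\|\varpi_s\|_{L_1},\label{conv}\\
\varpi_s^{[j]}*|g|\le\|\varpi_s\|_{L_1}\bM_xg.\label{max}
\end{gather}
The first holds because one of $|y|$ and $|x-y|$ is at least $|x|/2$. The second holds because a nonnegative radially decreasing function is a superposition of indicator functions of balls.

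\begin{lemma}\label{decay}
Under Assumption~\ref{upper}, every Schwartz function $\varphi$ satisfies
\[
|L(t)\varphi|\le N(d,\Lambda,\tilde\sigma)\,[\varphi]\,\varpi_{\sigma_0},\qquad
[\varphi]:=\sup_{\bR^d}\frac{|\varphi|+|D\varphi|+|D^2\varphi|}{\varpi_2}.
\]
\end{lemma}

\begin{proof}
Integrating the upper bound for $K$ gives
\begin{equation}\label{moment}
\int_{\bR^d}\Big(\min\{|y|^2,1\}+\big|y^{(\sigma)}-y1_{|y|\le1}\big|\Big)K(t,y)\,dy\le N(d,\Lambda,\tilde\sigma).
\end{equation}
Using Taylor's formula for $|y|\le1$, we obtain
\[
|L(t)\varphi(x)|\le N[\varphi]\varpi_2(x)+\int_{|y|>1}|\varphi(x+y)|K(t,y)\,dy.
\]
The last integral is at most $N[\varphi](\varpi_{\sigma_0}*\varpi_{\sigma_0})(x)$, and \eqref{conv} applies.
\end{proof}

The next lemma is the main step. It turns a bound on Fourier transforms into a pointwise bound on long convolution products.

\begin{lemma}\label{wiener}
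Let $s\in(0,2)$, $M>0$, and $0<\rho<\theta<1$. If the functions $a_1,\dots,a_m$ on $\bR^d$ satisfy $|a_i|\le M\varpi_s$ and $|\hat a_i|\le\rho$, then
\[
|a_1*\dots*a_m|\le N(d,s,M,\rho,\theta)\,\theta^m\varpi_{s/2}.
\]
\end{lemma}

\begin{proof}
Put $\|a\|_*:=C_{s/2}\sup(|a|/\varpi_{s/2})$. By \eqref{conv},
\[
\|a*b\|_*\le\|a\|_*\|b\|_*,\qquad \|a\|_{L_1}\le\|a\|_*.
\]
Let $\varepsilon:=(\theta-\rho)/3$, and choose $R$ so that $C_{s/2}M(1+R)^{-s/2}\le\varepsilon$. Write $a_i=b_i+c_i$ with $b_i:=a_i1_{B_R}$. Then $\|c_i\|_*\le\varepsilon$, and hence $|\hat b_i|\le\rho+\varepsilon$.

Let $b$ be a convolution of $k\ge2$ of the functions $b_i$. It vanishes outside $B_{kR}$. By Fourier inversion, with the Cauchy--Schwarz inequality and Plancherel's theorem applied to two of the factors,
\[
|b|\le M^2\|\varpi_s\|_{L_2}^2(\rho+\varepsilon)^{k-2}.
\]
Therefore $\|b\|_*\le Nk^{d+1}(\rho+\varepsilon)^k$, and this bound is clear for $k=1$ as well. Expanding the product of the $b_i+c_i$ and using that convolution is commutative, we get
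\[
\|a_1*\dots*a_m\|_*\le Nm^{d+1}\sum_{k=0}^m\binom mk(\rho+\varepsilon)^k\varepsilon^{m-k}
=Nm^{d+1}(\rho+2\varepsilon)^m\le N\theta^m.\qedhere
\]
\end{proof}

Fix a real Schwartz function $\chi$ such that $0\le\hat\chi\le1$, $\hat\chi=1$ on $B_1$, and $\hat\chi=0$ outside $B_2$. Define
\[
\Delta_jg:=(\chi^{[j]}-\chi^{[j-1]})*g,\qquad P_n:=\sum_{|j|\le n}\Delta_j,\qquad \psi:=\chi^{[1]}-\chi^{[-2]}.
\]
Then $|\hat\psi|\le1$, $\hat\psi$ is supported in $\{1/4\le|\xi|\le4\}$, and $\hat\psi=1$ on $\{1/2\le|\xi|\le2\}$. In particular, $\psi^{[j]}*\Delta_jg=\Delta_jg$.

Let $L_j$ be the operator with the kernel $K_j(t,y):=2^{-j(d+\sigma)}K(t,2^{-j}y)$. Each of Assumptions~\ref{upper} and~\ref{lower} passes from $K$ to $K_j$ with the same constant. A change of variables, together with the cancellation condition if $\sigma=1$, gives
\begin{equation}\label{scale}
L(t)\psi^{[j]}=2^{j\sigma}\big(L_j(t)\psi\big)^{[j]}.
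\end{equation}

\begin{proposition}\label{product}
Under Assumptions~\ref{upper} and~\ref{lower}, there are $\kappa>0$, $\theta\in(0,1)$, and $N$, depending only on $d,\Lambda,\nu,\tilde\sigma$, such that the functions
\[
a_{j,t}:=\psi^{[j]}+\mu_j^{-1}L(t)\psi^{[j]},\qquad \mu_j:=\kappa2^{j\sigma},
\]
satisfy
\[
|a_{j,t_1}*\dots*a_{j,t_m}|\le N\theta^m\varpi_{\sigma_0/2}^{[j]}
\]
for all $j\in\bZ$, $m\ge1$, and $t_1,\dots,t_m\in(0,T)$.
\end{proposition}

\begin{proof}
By \eqref{scale} and the identity $a^{[j]}*b^{[j]}=(a*b)^{[j]}$, we may assume that $j=0$. We have $\hat a_{0,t}=(1-\kappa^{-1}\ell_t)\hat\psi$, where
\[
\ell_t(\xi):=\int_{\bR^d}\big(1-e^{i\xi\cdot y}+i\xi\cdot y^{(\sigma)}\big)K(t,y)\,dy.
\]
Let $1/4\le|\xi|\le4$. Since $K\ge0$ and $1-\cos r\ge r^2/3$ for $|r|\le1$, Assumption~\ref{lower} gives $\operatorname{Re}\ell_t(\xi)\ge c:=\nu/48$. By \eqref{moment}, $|\ell_t(\xi)|\le N_0$, and we may take $N_0>c$. With $\kappa:=N_0^2/c$,
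\[
|1-\kappa^{-1}\ell_t(\xi)|^2\le1-\frac{2c}\kappa+\frac{N_0^2}{\kappa^2}=1-\frac{c^2}{N_0^2}=:\rho^2.
\]
Thus $|\hat a_{0,t}|\le\rho<1$ on $\bR^d$. Moreover, $|a_{0,t}|\le N\varpi_{\sigma_0}$ by Lemma~\ref{decay}. Now apply Lemma~\ref{wiener} with $\theta:=(1+\rho)/2$.
\end{proof}

\section{Summation in the time variable}\label{time}

For $\mu>0$, the Mittag-Leffler kernel $k_\mu(t):=t^{\alpha-1}E_{\alpha,\alpha}(-\mu t^\alpha)$ satisfies
\begin{equation}\label{ML}
k_\mu(t)=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{r^\alpha e^{-rt}\,dr}{|r^\alpha e^{i\pi\alpha}+\mu|^2},
\qquad
\int_0^\infty e^{-zt}k_\mu(t)\,dt=\frac1{z^\alpha+\mu}
\end{equation}
for $t,z>0$; see \cite{GKMR14}. In particular, $k_\mu$ is positive and decreasing, and its integral is $1/\mu$. Put
\[
G_\mu g(t,x):=\int_0^tk_\mu(t-s)g(s,x)\,ds.
\]

\begin{lemma}\label{resolvent}
Let $\mu>0$ and $v,g\in X$.

(i) We have $|G_\mu g|\le2\mu^{-1}\bM_tg$.

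(ii) If $0<c<\mu$ and $g\ge0$, then $\sum_{m\ge0}c^mG_\mu^{m+1}g=G_{\mu-c}g$.

(iii) We have $\partial_t^\alpha v+\mu v=g$ if and only if $v=G_\mu g$.
\end{lemma}

\begin{proof}
Part (i) follows as \eqref{max} does. In (ii), both sides are convolutions of $g$ in time with nonnegative kernels, and both kernels have the Laplace transform $(z^\alpha+\mu-c)^{-1}$.

The kernel of $I^\alpha$ has the Laplace transform $z^{-\alpha}$. Hence, on functions that are locally integrable on $[0,T)$,
\[
(1+\mu I^\alpha)G_\mu=I^\alpha,\qquad (1-\mu G_\mu)(1+\mu I^\alpha)=1.
\]
By Lemma~\ref{weak}(i), the equation in (iii) means that $(1+\mu I^\alpha)v=I^\alpha g$. The first identity shows that $G_\mu g$ is a solution, and the second shows that there is no other.
\end{proof}

Let $L$ satisfy Assumptions~\ref{upper} and~\ref{lower}. In the notation of Proposition~\ref{product}, define $A_jv(t,\cdot):=a_{j,t}*v(t,\cdot)$. By Lemma~\ref{weak}(ii),
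\begin{equation}\label{LA}
Lv=\mu_j(A_jv-v)\qquad\text{whenever }v\in X\text{ and }\psi^{[j]}*v=v.
\end{equation}
For such $v$, the equation $\partial_t^\alpha v=Lv-\lambda v+g$ is therefore the same as
\begin{equation}\label{block}
\partial_t^\alpha v+(\lambda+\mu_j)v=\mu_jA_jv+g.
\end{equation}

\begin{proposition}\label{solve}
For every $j\in\bZ$ and $g\in X$, equation \eqref{block} has exactly one solution $v\in X$. It satisfies
\[
(\lambda+2^{j\sigma})|v|\le N(d,\Lambda,\nu,\tilde\sigma)\,\bM_t\bM_xg\quad\text{a.e.}
\]
\end{proposition}

\begin{proof}
Write $\mu:=\mu_j$, $k:=k_{\lambda+\mu}$, $G:=G_{\lambda+\mu}$, and $Q:=\mu GA_j$. Since $|Qh|\le N\bM_t\bM_xh$, the operator $Q$ is bounded on $X$ by Lemma~\ref{LP}. By Lemma~\ref{resolvent}(iii), equation \eqref{block} reads $(1-Q)v=Gg$.

For $h\in X$ and $m\ge1$,
\[
Q^mh(t_0,\cdot)=\mu^m\int_{0<t_m<\dots<t_1<t_0}\ \prod_{i=1}^mk(t_{i-1}-t_i)\ 
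a_{j,t_1}*\dots*a_{j,t_m}*h(t_m,\cdot)\,dt_1\cdots dt_m.
\]
Fubini's theorem applies here because the same expression with $|a_{j,t_i}|$ and $|h|$ is at most $(N\bM_t\bM_x)^mh$, which is finite a.e. Proposition~\ref{product} and \eqref{max} now give
\begin{equation}\label{Qm}
|Q^mh|\le N(\theta\mu)^mG^m\bM_xh
\end{equation}
with $N$ independent of $m$. This also holds for $m=0$.

By Lemma~\ref{resolvent}(i) and (ii), the sum over $m$ of the right-hand sides of \eqref{Qm} belongs to $X$. By dominated convergence, $\sum_{m\ge0}Q^mh$ converges in $X$ for every $h\in X$. Hence $1-Q$ is bijective, and the unique solution is $v=\sum_{m\ge0}Q^mGg$. Finally, \eqref{Qm}, the inequality $\bM_xGg\le G\bM_xg$, and Lemma~\ref{resolvent} yield
\[
|v|\le N\sum_{m\ge0}(\theta\mu)^mG^{m+1}\bM_xg
=NG_{\lambda+(1-\theta)\mu}\bM_xg
\le\frac{2N\,\bM_t\bM_xg}{\lambda+(1-\theta)\kappa2^{j\sigma}}.\qedhere
\]
\end{proof}

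\section{Proof of Theorem \ref{thm}}\label{proof}

For $u\in X$, put $[u]_\sigma:=\|(2^{j\sigma}\Delta_ju)\|_{X(\ell_2)}$. The following lemma is a form of the weighted boundedness theorem of Dong, Jung, and Kim \cite{DJK23}. Here it is a quick consequence of Lemma~\ref{decay}.

\begin{lemma}\label{bounded}
Let $\cL$ satisfy Assumption~\ref{upper}. If $u\in X$ and $[u]_\sigma<\infty$, then $\cL u$ exists and $\|\cL u\|_X\le N(d,p,q,K_0,\Lambda,\tilde\sigma)[u]_\sigma$.
\end{lemma}

\begin{proof}
Suppose first that $\cL u$ exists. By Lemma~\ref{weak}(ii), \eqref{scale}, Lemma~\ref{decay}, and \eqref{max},
\[
|\Delta_j\cL u|=|(\cL\psi^{[j]})*\Delta_ju|\le N2^{j\sigma}\bM_x\Delta_ju,
\]
and Lemma~\ref{LP} gives the estimate.

In general, $\cL P_nu$ exists by Lemma~\ref{weak}(ii). The function $\Delta_j(u-P_nu)$ vanishes for $|j|<n$ and is bounded by $N\bM_x\Delta_ju$ for all $j$. So $[u-P_nu]_\sigma\to0$ by \eqref{FS}, and $\cL P_nu$ is a Cauchy sequence in $X$ by the first case. Since $P_nu\to u$ in $X$, Lemma~\ref{weak}(iii) shows that $\cL u$ exists.
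\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
(i) Let $u\in X$ be any function for which $\partial_t^\alpha u$ and $Lu$ exist and satisfy \eqref{eq}. By Lemma~\ref{weak}(i) and (ii), $\Delta_j$ commutes with both operators. By \eqref{LA}, $v=\Delta_ju$ then solves \eqref{block} with $g=\Delta_jf$, and Proposition~\ref{solve} gives \eqref{key}. Taking norms in $X(\ell_2)$ and using Lemma~\ref{LP}, we find
\[
[u]_\sigma+\lambda\|u\|_X\le N\|(\bM_t\bM_x\Delta_jf)\|_{X(\ell_2)}\le N\|(\Delta_jf)\|_{X(\ell_2)}\le N\|f\|_X.
\]
Lemma~\ref{bounded} bounds $\cL u$ and $Lu$, and the equation then bounds $\partial_t^\alpha u$. This proves \eqref{est}. The choice $\cL=-(-\Delta)^{\sigma/2}$ also shows that every such $u$ belongs to $\cH$.

(ii) If $T<\infty$, then $|u|=|I^\alpha\partial_t^\alpha u|\le2T^\alpha\Gamma(1+\alpha)^{-1}\bM_t\partial_t^\alpha u$, as in Lemma~\ref{resolvent}(i). Together with \eqref{est}, this shows that every solution satisfies
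\begin{equation}\label{zero}
\|u\|_X\le N\min\{T^\alpha,\lambda^{-1}\}\|f\|_X.
\end{equation}
The minimum is finite by hypothesis, so uniqueness follows.

For existence, let $v_j$ be the solution of \eqref{block} with $g=\Delta_jf$. Convolution with $\psi^{[j]}$ commutes with $\partial_t^\alpha$ and $A_j$, and it fixes $g$. By the uniqueness in Proposition~\ref{solve}, it also fixes $v_j$. Hence, by \eqref{LA}, $u_n:=\sum_{|j|\le n}v_j$ solves \eqref{eq} with $P_nf$ in place of $f$. Since $P_nf\to f$ in $X$, the estimates \eqref{est} and \eqref{zero} show that $u_n$, $\partial_t^\alpha u_n$, and $Lu_n$ converge in $X$. By Lemma~\ref{weak}(iii), the limit of $u_n$ solves \eqref{eq}. It belongs to $\cH$ by the proof of (i).
\end{proof}

\appendix

\section{Auxiliary results}\label{app}

We quote three classical theorems. In the first two, $r\in(1,\infty)$, $w\in A_r(\bR^n)$, and $N$ depends only on $n$, $r$, an upper bound for $[w]_{A_r}$, and the fixed function $\chi$.
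\begin{itemize}
\item[(a)] \emph{The weighted Fefferman--Stein inequality} \cite{AJ80}. The maximal operator $\bM$ on $\bR^n$ satisfies
\[
\|(\bM g_j)\|_{L_r(w;\ell_2)}\le N\|(g_j)\|_{L_r(w;\ell_2)}.
\]
\item[(b)] \emph{The weighted Littlewood--Paley inequality} \cite{Ku80,Bu82}. For $n=d$ and $g\in L_r(w)$,
\[
N^{-1}\|g\|_{L_r(w)}\le\|(\Delta_jg)\|_{L_r(w;\ell_2)}\le N\|g\|_{L_r(w)}.
\]
\item[(c)] \emph{Rubio de Francia's extrapolation theorem} (see \cite[Theorem 2.5]{DK18}). Let $F_1,F_2$ be measurable functions on $\bR^n$. Suppose that for one $r\in(1,\infty)$ we have $\|F_1\|_{L_r(w)}\le N\|F_2\|_{L_r(w)}$ for all $w\in A_r$, with $N$ a nondecreasing function of $[w]_{A_r}$. Then the same holds for every $r\in(1,\infty)$, with a new function $N$ determined by the old one, $n$, and the two exponents.
\end{itemize}

\begin{lemma}\label{LP}
For $g,g_j\in X$ and $N=N(d,p,q,K_0)$, we have
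\begin{gather}
\|(\bM_tg_j)\|_{X(\ell_2)}+\|(\bM_xg_j)\|_{X(\ell_2)}\le N\|(g_j)\|_{X(\ell_2)},\label{FS}\\
N^{-1}\|g\|_X\le\|(\Delta_jg)\|_{X(\ell_2)}\le N\|g\|_X.\label{square}
\end{gather}
Moreover, $P_ng\to g$ in $X$.
\end{lemma}

\begin{proof}
Finite sums of products $\eta(t)\varphi(x)$ of test functions are dense in the Bochner space $X$. It is therefore enough to prove \eqref{square} for $g\in C_c^\infty(\bR^d_T)$. When $p=q$, both \eqref{FS} and \eqref{square} follow from (a), (b), and Fubini's theorem. For $p\ne q$, apply (c) in the outer variable, taking for $F_1$ and $F_2$ the inner norms of the two sides.

Next, $P_ng=(\chi^{[n]}-\chi^{[-n-1]})*g$ is bounded by $N\bM_xg$, and it tends to $g$ pointwise if $g\in C_c^\infty(\bR^d_T)$. Dominated convergence and density give $P_ng\to g$ for all $g\in X$.
\end{proof}

\begin{lemma}\label{weak}
Let $u,g\in X$, and let $L$ satisfy Assumption~\ref{upper}.

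(i) We have $\partial_t^\alpha u=g$ if and only if $u=I^\alpha g$.

(ii) For every Schwartz function $\varphi$, $L(\varphi*u)$ exists and equals $(L\varphi)*u$. If $Lu$ exists, then this function also equals $\varphi*Lu$.

(iii) The operators $\partial_t^\alpha$ and $L$ are closed in $X$.
\end{lemma}

\begin{proof}
For finite $\tau\le T$, \eqref{max}, H\"older's inequality, and \eqref{FS} give
\begin{equation}\label{local}
\int_0^\tau\!\int_{\bR^d}|u|\varpi_{\sigma_0}\,dx\,dt\le N\int_0^\tau\!\int_{B_1}\bM_xu\,dx\,dt\le N\|u\|_X,
\end{equation}
where the last constant depends also on $\tau$ and $\omega$. By \eqref{local} and Lemma~\ref{decay}, both sides of \eqref{weakt} and \eqref{weakx} are continuous in $u,g\in X$. This proves (iii).

For (i), note that $\int g\zeta=-\int I^1g\,\partial_t\zeta$, and that every function in $C_c^\infty(\bR^d_T)$ is of the form $\partial_t\zeta$ with $\zeta\in C_c^\infty([0,T)\times\bR^d)$. Hence \eqref{weakt} is equivalent to $I^{1-\alpha}u=I^1g$, that is, to $I^{1-\alpha}(u-I^\alpha g)=0$. The operator $I^{1-\alpha}$ is injective because $I^\alpha I^{1-\alpha}=I^1$.

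For (ii), we have $(L\varphi)*u\in X$ by Lemma~\ref{decay} and \eqref{max}. For $\zeta\in C_c^\infty(\bR^d_T)$,
\[
\int_{\bR^d}\varphi(x-z)L^*\zeta(t,x)\,dx=\int_{\bR^d}(L(t)\varphi)(x-z)\zeta(t,x)\,dx.
\]
Multiply by $u(t,z)$ and integrate. The integrals converge absolutely by Lemma~\ref{decay}, \eqref{conv}, and \eqref{local}, so Fubini's theorem gives the first claim. Now suppose that $Lu$ exists. By Lemma~\ref{decay}, \eqref{local}, and the density of $C_c^\infty$ in the Schwartz space, \eqref{weakx} extends to $\zeta(t,x)=\eta(t)\varphi(z-x)$ with $\eta\in C_c^\infty((0,T))$ and $z\in\bR^d$. Since $L^*\zeta(t,x)=\eta(t)(L(t)\varphi)(z-x)$, the second claim follows.
\end{proof}

\end{document}
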